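\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{On a Problem Concerning the Boundaries of Fatou--Bieberbach Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\maketitle

\begin{abstract}
We construct Fatou--Bieberbach domains in $\C^n$, $n\geq 2$, whose boundaries satisfy the Cauchy estimates up to an arbitrarily slowly growing factor. In particular the boundary can be quasianalytic. We also construct a pseudoconvex Runge domain, with nonempty real analytic boundary, in which every holomorphic disc is a limit of entire curves.
\end{abstract}

\section{Introduction}

A Fatou--Bieberbach domain is a proper subdomain of $\C^n$ which is biholomorphic to $\C^n$. Stens\o nes \cite{St} proved that such a domain can have ${\cal C}^\infty$ boundary (see also Globevnik \cite{Gl}, and Console \cite{Co} for Gevrey regularity). Her theorem leaves the following question, recorded as open by Forstneri\v c and Kutzschebauch (\cite{FK}, Section 4):

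\begin{quote}
Can the boundary of a Fatou--Bieberbach domain be real analytic?
\end{quote}

We have not been able to settle this question. We give two partial answers, both new as far as we know. The first weakens only the analyticity of the boundary, and the second weakens only the requirement that the domain be a copy of $\C^n$.

Let $\omega:\N\to[1,\infty)$. We say that a smooth function $\varphi$ is of class ${\cal C}_\omega$ if on every compact set it satisfies, for some constant $C$ and all multi-indices $\beta$,
$$|D^\beta\varphi|\leq C^{|\beta|+1}\,|\beta|!\ \omega(|\beta|)^{|\beta|}.$$
A hypersurface is of class ${\cal C}_\omega$ if it is locally the graph of such a function. Bounded weights give the real analytic functions, and the weights $(m+1)^s$, $s>0$, give the Gevrey classes. The weight $\log(m+e)$ gives a quasianalytic class, by the Denjoy--Carleman theorem. Our first example shows the following.

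\begin{quote}
{\it Let $n\geq2$ and let $\omega(m)\to\infty$, however slowly. There is a Runge Fatou--Bieberbach domain in $\C^n$ whose boundary is a hypersurface of class ${\cal C}_\omega$.}
\end{quote}

The most direct way to answer the question negatively would be to produce, on every pseudoconvex domain with nonempty real analytic boundary, a nonconstant bounded continuous plurisubharmonic function. Such functions exist on the sublevel sets of the Green function of a H\'enon map, which have real analytic boundary and vanishing Kobayashi metric (see Forn\ae ss \cite{Fo}). Our second example shows that they need not exist in general.

\begin{quote}
{\it Let $n\geq2$. There is a pseudoconvex Runge domain $\Omega\subsetneq\C^n$, with smooth real analytic boundary, which has the following property. If $2d\leq n$ and $K\subset\C^d$ is compact and convex, then every holomorphic map from a neighborhood of $K$ to $\Omega$ is a uniform limit on $K$ of holomorphic maps $\C^d\to\Omega$. Consequently the Kobayashi pseudodistance of $\Omega$ vanishes, and every continuous plurisubharmonic function on $\Omega$ which is bounded above is constant.}
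\end{quote}

Note that a Fatou--Bieberbach domain has this approximation property for every $d$. Our proof does not reach $d=n$.

The first example uses the scheme of Stens\o nes and Globevnik, in which the domain is a limit of images of a cylinder under compositions of shears. Our contribution is to choose the parameters so that each step is arbitrarily small in a complex neighborhood of a compact piece of the boundary.

The boundary of the second example lies in a level set $\{\re h=0\}$ of an entire function $h$. The domain cannot be $\{\re h<0\}$, on which $e^h$ is bounded. It contains some components of $\{\re h\geq0\}$ and omits the others, and the difficulty is to keep the two kinds apart. We do this by means of a recent theorem of Du, Guo, Wang and Xie \cite{DGWX}.

\section{The First Example}

It is enough to work in $\C^2$ and then take the product with $\C^{n-2}$. In this section $B_r$ is the open ball of radius $r$ centered at $0$. We first study a single step of the construction, then we iterate it, and finally we examine the limit.

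\medskip

Let $\Phi=(z,w)$ be an automorphism of $\C^2$, so that $z$ and $w$ are entire functions, and put $D=\{|z|<1\}$. A {\it box} is a set $U=I\times J$ in some system of real affine coordinates $(x,y)\in\R^3\times\R$, where $I$ is an open cube and $J$ is a bounded open interval. We say that $U$ is {\it adapted} to $\Phi$ if there is a function $\varphi$, real analytic near $\overline I$, such that:
\begin{itemize}
\item $\varphi(\overline I)\subset J$;
\item on $\overline U$ the functions $|z|-1$ and $y-\varphi(x)$ have the same sign;
\item $\partial\log|z|/\partial y>0$ on the graph of $\varphi$ over $\overline I$.
\end{itemize}
Since $dz$ has no zeros, every point of $\partial D$ lies in an adapted box.

Let $A$ be an invertible linear map and $G=A\circ\Phi$. Fix $r\in(0,1)$. For a positive integer $N$ we set
$$\alpha=r^{N/2},\qquad \tilde z=z^N+\alpha w,\qquad \tilde\Phi=(\tilde z,z),\qquad \tilde D=\{|\tilde z|<1\},$$
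$$\tilde G=A\Big(z,\ w+\frac{z^N}{\alpha}\Big)=A\Big(z,\ \frac{\tilde z}{\alpha}\Big).$$
Then $\tilde\Phi$ is an automorphism, and $\tilde G=\tilde A\circ\tilde\Phi$ for an invertible linear map $\tilde A$. We claim that the following statements hold as $N\to\infty$.

\begin{enumerate}
\item[(a)] If $K\subset\{|z|\leq r\}$ is compact, then $\tilde G\to G$ uniformly on $K$, and $K\subset\tilde D$ for large $N$.
\item[(b)] Any given ball is contained in $\tilde G(\tilde D)$ for large $N$.
\item[(c)] If $S\subset\{|z|>1\}$ is compact, then $S\subset\{|\tilde z|>1\}$ for large $N$.
\item[(d)] A box $U=I\times J$ adapted to $\Phi$ is adapted to $\tilde\Phi$ for large $N$. The new graph functions $\tilde\varphi$ extend holomorphically to a neighborhood of $\overline I$ in $\C^3$ which does not depend on $N$, and they converge to $\varphi$ uniformly there.
\end{enumerate}

Indeed, on $K$ we have $|z^N/\alpha|\leq r^{N/2}$ and $\tilde z\to0$ uniformly, which gives (a). Statement (b) follows from $\tilde G(\tilde D)=A(\C\times\{|\zeta|<1/\alpha\})$.

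For (c) and (d) choose a ball $B$ containing $S$ and $\overline U$, and let $C=\sup_B|w|$. On $B\cap\{|z|\leq r^{1/4}\}$ we have $|\tilde z|\leq r^{N/4}+Cr^{N/2}$, so this set lies in both $D$ and $\tilde D$ for large $N$. On the open set $V=B\cap\{|z|>r^{1/3}\}$, which contains the rest of $B$, we have $|\alpha wz^{-N}|\leq Cr^{N/6}$. Hence, on $V$,
$$\frac1N\log|\tilde z|=\log|z|+\re F_N,\qquad F_N=\frac1N\log\big(1+\alpha wz^{-N}\big),$$
and the holomorphic functions $F_N$ tend to $0$ uniformly. This proves (c).

It also shows that $\frac1N\log|\tilde z|\to\log|z|$ in the ${\cal C}^1$ norm on the compact set $\overline U\cap\{|z|\geq r^{1/4}\}$. For large $N$ the zeros of $\log|\tilde z|$ in $\overline U$ therefore lie in a thin neighborhood of the graph of $\varphi$, where the $y$-derivative of this function is positive. There is exactly one of them on each segment $\{x\}\times J$, so $U$ is adapted to $\tilde\Phi$.

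Finally, regard $\C^2=\R^4$ as the real subspace of $\C^4$. The functions $\log|z|$ and $\re F_N=(F_N+\overline F_N)/2$ extend holomorphically to a fixed neighborhood in $\C^4$ of the graph of $\varphi$, and the extensions of $\re F_N$ tend to $0$ uniformly. For $x$ in a fixed complex neighborhood of $\overline I$, the point $\varphi(x)$ is a simple zero of the extension of $\log|z|$ as a function of $y$. By Rouch\'e's theorem the extension of $\log|z|+\re F_N$ has a unique zero near it. This zero is holomorphic in $x$ and tends uniformly to $\varphi(x)$. The proof of (d) is complete.

\medskip

The weight $\omega$ enters only through the following consequence of (d). There are $\delta>0$, independent of $N$, and numbers $\eta_N\to0$ such that the Cauchy estimates give
$$|D^\beta(\tilde\varphi-\varphi)|\leq\eta_N\,|\beta|!\ \delta^{-|\beta|}\quad\text{on }\overline I$$
for all $\beta$. Since $\omega(m)\to\infty$, the sequence $(\delta\,\omega(m))^{-m}$ is bounded. Thus for each $\epsilon>0$ and all large $N$,
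\begin{equation}\label{cauchy}
|D^\beta(\tilde\varphi-\varphi)|\leq\epsilon\,|\beta|!\ \omega(|\beta|)^{|\beta|}\quad\text{on }\overline I,\ \text{for all }\beta.
\end{equation}

\medskip

We now iterate. For $k\geq1$ we construct an automorphism $\Phi_k=(z_k,w_k)$, an invertible linear map $A_k$, a number $m_k\geq3$, compact sets $K_k\subset\{|z_k|<1\}$ and $S_k\subset\{|z_k|>1\}$, and a finite family ${\cal U}_k$ of boxes adapted to $\Phi_k$. We write $G_k=A_k\circ\Phi_k$ and $O_k=G_k^{-1}(B_{m_k})$, and we denote by $\varphi_{U,k}$ the graph function of $U\in{\cal U}_k$. The requirements are:
$$\left.\begin{array}{l}
\overline O_k\subset K_k,\\[2pt]
\overline B_k\subset K_k\cup S_k\cup\bigcup_{U\in{\cal U}_k}U,\\[2pt]
\overline U\cap\{y\leq\varphi_{U,k}(x)-1/k\}\subset K_k\ \text{ for }U\in{\cal U}_k,\\[2pt]
\overline U\cap\{y\geq\varphi_{U,k}(x)+1/k\}\subset S_k\ \text{ for }U\in{\cal U}_k.
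\end{array}\right\}(*)$$
Suppose that $\Phi_k,A_k,m_k$ are given, with $\overline O_k\subset\{|z_k|<1\}$. Then $(*)$ is achieved by covering $\overline B_k\cap\{|z_k|=1\}$ with finitely many adapted boxes and taking $K_k$ and $S_k$ large enough. We start with $\Phi_1={\rm id}$, $A_1=4\,{\rm id}$, $m_1=3$, and we take $S_1$ nonempty.

When a box $U=I\times J$ is first introduced, say at stage $j$, we fix $\delta_U\in(0,1)$ smaller than the distance from $\varphi_{U,j}(\overline I)$ to the endpoints of $J$.

Suppose that stage $k$ is complete. Choose $m_{k+1}$ so that $G_k(K_k)\subset B_{m_{k+1}-2}$; in particular $m_{k+1}>m_k+2$. Choose $r<1$ so that $K_k\subset\{|z_k|\leq r\}$. Apply the step above to $\Phi_k$ and $A_k$, and call the results $\Phi_{k+1}$ and $A_{k+1}$. By (a)--(d) and (\ref{cauchy}) we may take $N$ so large that:
\begin{itemize}
\item $|G_{k+1}-G_k|<2^{-k-1}$ on $K_k$;
\item $K_k\cup\overline O_{k+1}\subset\{|z_{k+1}|<1\}$ and $S_k\subset\{|z_{k+1}|>1\}$;
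\item every $U\in{\cal U}_k$ is adapted to $\Phi_{k+1}$, and $\varphi_{U,k+1}-\varphi_{U,k}$ satisfies (\ref{cauchy}) with $\epsilon=2^{-k-1}\delta_U$.
\end{itemize}
Then we choose ${\cal U}_{k+1}\supset{\cal U}_k$, $K_{k+1}$ and $S_{k+1}$ satisfying $(*)$, with $S_k$ in the interior of $S_{k+1}$. This completes the induction. Note that $G_{k+1}(K_k)\subset B_{m_{k+1}-1}$, and so
$$\overline O_k\subset K_k\subset O_{k+1}.$$

\medskip

We put $\Omega=\bigcup O_k=\bigcup K_k$. It is a Runge domain, being an increasing union of images of balls under automorphisms. Both sequences $K_k$ and $S_k$ increase and $K_k\cap S_k=\emptyset$. Hence $\bigcup S_k$ is a nonempty open set disjoint from $\Omega$.

Let us check that $\Omega$ is biholomorphic to $\C^2$. The maps $G_k$ converge, locally uniformly on $\Omega$, to a holomorphic map $G$, and $|G-G_k|\leq1/2$ on $K_k$. Write $G\circ G_k^{-1}={\rm id}+e$ on $B_{m_k}$. Then $|e|\leq1/2$, and by the Cauchy estimates $\|De\|\leq1/2$ on $B_{m_k-1}$. Thus ${\rm id}+e$ is injective on the convex set $B_{m_k-1}$, and therefore $G$ is injective on $K_{k-1}$. Moreover, for $q\in B_{m_k-2}$ the map $p\mapsto q-e(p)$ is a contraction of the closed ball of radius $1/2$ about $q$. Its fixed point shows that $q\in G(\Omega)$. Letting $k\to\infty$ we see that $G:\Omega\to\C^2$ is bijective.

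It remains to describe the boundary. A point of $\partial\Omega$ belongs to no $K_k$ and to no $S_k$, so by $(*)$ it lies in one of our boxes $U=I\times J$. Suppose that $U$ was introduced at stage $j$. The functions $\varphi_{U,k}$ converge, with all derivatives, to a function $\varphi_U:\overline I\to J$, and
$$|D^\beta(\varphi_U-\varphi_{U,j})|\leq|\beta|!\ \omega(|\beta|)^{|\beta|}\quad\text{for all }\beta.$$
Since $\varphi_{U,j}$ is real analytic, $\varphi_U$ is of class ${\cal C}_\omega$. By the last two lines of $(*)$, a point of $U$ below the graph of $\varphi_U$ lies in some $K_k$, and a point above it lies in some $S_k$. As $\Omega$ is open, it follows that
$$\Omega\cap U=\{(x,y)\in U:\ y<\varphi_U(x)\}.$$

We have shown that $\Omega$ is a Runge Fatou--Bieberbach domain with boundary of class ${\cal C}_\omega$. The complex neighborhoods in (d) are not controlled from one stage to the next, and this is why the argument needs $\omega(m)\to\infty$.

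\section{The Second Example}

We fix $n\geq2$ and let $d$ be the integer part of $n/2$. The statement for smaller $d$ follows by adding variables. We need three results from the literature.

\begin{enumerate}
\item[(I)] (Du, Guo, Wang and Xie; \cite{DGWX}, Theorem 1.2.) If $U_1,U_2\subset\C$ are nonempty connected open sets, then $(U_1\times\C)\cup(\C\times U_2)$ is an Oka manifold.

\item[(II)] (The Oka principle; \cite{F}, Theorem 5.4.4.) Let $X$ be a reduced Stein space, $K\subset X$ a compact ${\cal O}(X)$-convex set, $X'\subset X$ a closed analytic subset and $Z$ an Oka manifold. Let $g:X\to Z$ be continuous, holomorphic near $K$, and such that $g_{|X'}$ is holomorphic. Then $g$ is a uniform limit on $K$ of holomorphic maps $X\to Z$ which agree with $g$ on $X'$.

\item[(III)] (Forstneri\v c and Ritter; a special case of \cite{FR}, Theorem 15.) Let $L\subset\C^n$ be compact and polynomially convex, $2d\leq n$, and $K\subset\C^d$ compact and convex. Every holomorphic map from a neighborhood of $K$ to $\C^n\setminus L$ is a uniform limit on $K$ of proper holomorphic maps $\C^d\to\C^n$ whose images do not meet $L$.
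\end{enumerate}

\medskip

We begin with a model. In $\C^2$, with coordinates $(u,v)$, consider
$$Y=\{\re u<0\}\cup\{\re v<0\},\qquad W=\{\re u<0\}\cup\{\re(u+v)<0\}.$$
Then $W\subset Y$ and
$$E:=Y\setminus W=\{\re(u+v)\geq0,\ \re v<0\}.$$
By (I), $Y$ is Oka. So is $W$, which the map $(u,v)\mapsto(u,u+v)$ sends onto $Y$. Both sets are open and starshaped with respect to $(-1,-1)$. They are therefore absolute retracts: a continuous map into $Y$ or $W$, defined on a closed subset of a metric space, extends to the whole space.

At a point of $Y$ where $\re(u+v)\geq0$, one of $\re u$, $\re v$ is negative and the other is positive. This gives two facts:
$$\left.\begin{array}{l}
\text{on }Y\cap\{\re(u+v)\geq0\}\text{ the function }\re(u-v)\text{ has no zeros,}\\
\text{\qquad and }E\text{ is the part where it is positive;}\\[3pt]
\text{near each point of }E\text{ the set }W\text{ coincides with }\{\re(u+v)<0\}.
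\end{array}\right\}(**)$$

Let us call a holomorphic map $f=(u,v):\C^n\to Y$ {\it regular} if $0$ is a regular value of $\re(u+v)$. Our domain will be a connected component of $f^{-1}(W)$ for a suitable regular map $f$.

\medskip

The main step is the following claim.

\begin{quote}
{\it Let $f:\C^n\to Y$ be holomorphic, $B\subset\C^n$ an open ball and $\epsilon>0$. Let $\phi$ be a holomorphic map from a neighborhood of a compact convex set $K\subset\C^d$ to $\C^n$, with $f(\phi(K))\subset W$. Then there are a holomorphic map $\psi:\C^d\to\C^n$ and a regular map $g:\C^n\to Y$ such that $|\psi-\phi|<\epsilon$ on $K$, $|g-f|<\epsilon$ on $\overline B$, and $g(\psi(\C^d))\subset W$.}
\end{quote}

To prove it, write $f=(u,v)$, choose balls $B\subset\subset B'\subset\subset B''$, and put $L=\overline{B''}\cap f^{-1}(E)$. The compact set
$$L'=\overline{B''}\cap\{|e^{-u-v}|\leq1\}$$
is polynomially convex, and by $(**)$ its subset $L$ is both open and closed in it. By the Oka--Weil theorem the characteristic function of $L'\setminus L$ is a uniform limit of polynomials on $L'$. Hence $L$ is polynomially convex.

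As $\phi(K)\cap L=\emptyset$, (III) provides a proper holomorphic map $\psi:\C^d\to\C^n$ which omits $L$ and satisfies $|\psi-\phi|<\epsilon$ on $K$. By Remmert's theorem $A=\psi(\C^d)$ is a closed analytic subset of $\C^n$. We give it the reduced structure.

The compact set $A\cap\overline{B''}$ is ${\cal O}(A)$-convex, and $f$ maps a closed neighborhood of it in $A$ into $W$. We extend $f$ from this neighborhood to a continuous map $A\to W$ and apply (II) with target $W$. This gives holomorphic maps $g_j:A\to W$ which converge to $f$ uniformly on $A\cap\overline{B''}$.

By Cartan's Theorem B the restriction ${\cal O}(B'')\to{\cal O}(A\cap B'')$ is a surjection of Fr\'echet spaces, so it is open. Hence there are holomorphic maps $e_j:B''\to\C^2$ which tend to $0$ locally uniformly and satisfy $f+e_j=g_j$ on $A\cap B''$. We fix $j$ so large that $(f+e_j)(\overline{B'})\subset Y$ and $|e_j|<\epsilon/3$ on $\overline B$.

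The maps $f+e_j$ on $\overline{B'}$ and $g_j$ on $A$ define a continuous map $\overline{B'}\cup A\to Y$, which we extend continuously to $\C^n$. Now we apply (II) with target $Y$. We obtain a holomorphic map $\tilde g=(\tilde u,\tilde v):\C^n\to Y$ with $\tilde g=g_j$ on $A$ and $|\tilde g-f|<2\epsilon/3$ on $\overline B$.

By Sard's theorem $\re(\tilde u+\tilde v)$ has a regular value $c\in(0,\epsilon/3)$. Translation by $(-c,0)$ maps $Y$ into $Y$ and $W$ into $W$. Thus $g=\tilde g-(c,0)$ has all the required properties, and the claim is proved.

\medskip

Next we apply the claim to a countable family of test maps. Consider the pairs $(\phi,K)$ in which $\phi:\C^d\to\C^n$ is a polynomial map with coefficients in $\mathbb Q+i\mathbb Q$ and $K\subset\C^d$ is a compact convex polytope with rational vertices. We arrange them in a sequence $(\phi_k,K_k)$ in which each pair occurs infinitely often. We denote by $P_k$ the closed ball of radius $k$ about $0$ in $\C^d$.

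We construct regular maps $f_k$, open balls $B_1\subset\subset B_2\subset\subset\cdots$ exhausting $\C^n$, compact sets $Q_k\subset B_k$ with $f_k(Q_k)\subset W$, and numbers $\epsilon_k>0$. We start with
$$f_1(z)=(z_1+1,-1),\qquad B_1=\{|z|<2\},\qquad Q_1=\{p\},$$
where $p=(-1,0,\dots,0)$. Observe that $f_1(-p)=(2,-1)$ is an interior point of $E$.

Suppose that $f_k,B_k,Q_k$ are given. We choose $\epsilon_k$, with $\epsilon_1\leq1/10$ and $\epsilon_k\leq\epsilon_{k-1}/2$, so small that every entire map $f=(u,v)$ with $|f-f_k|\leq2\epsilon_k$ on $\overline B_k$ has the following properties:
\begin{itemize}
\item $f(\overline B_k)\subset Y$ and $f(Q_k)\subset W$;
\item if $k\geq2$, then $\re(u+v)$ and its differential have no common zero in $\overline B_{k-1}$.
\end{itemize}
This is possible by compactness and the Cauchy estimates, since $f_k$ is regular.

If $f_k(\phi_k(K_k))\subset W$, we apply the claim to $f_k,B_k,\epsilon_k,\phi_k,K_k$. We call the resulting maps $\psi_k$ and $f_{k+1}$, and we put $Q_{k+1}=\psi_k(P_k)$. Otherwise we put $f_{k+1}=f_k$ and $Q_{k+1}=\emptyset$. In both cases $B_{k+1}$ is a ball about $0$, of radius at least $k+2$, containing $\overline B_k\cup Q_{k+1}$.

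The sequence $f_k$ converges locally uniformly to an entire map $f=(u,v)$, and $|f-f_k|\leq2\epsilon_k$ on $\overline B_k$ for every $k$. Therefore $f$ is a regular map into $Y$, the open set $\Omega'=f^{-1}(W)$ contains every $Q_k$, and $f(-p)\in E$. We define $\Omega$ to be the connected component of $\Omega'$ containing $p$. It omits $-p$, so it is a proper subdomain of $\C^n$. We write $h=u+v$.

\medskip

We show first that $\partial\Omega$ is real analytic. If $a\in\partial\Omega$, then $f(a)\in\overline W\cap E$. Hence $\re h(a)=0$, and so $dh(a)\neq0$. By $(**)$ the point $a$ has a neighborhood in which $\Omega'$ coincides with $\{\re h<0\}$. We can choose the neighborhood so that this set is connected. It meets $\Omega$, so it is contained in $\Omega$. Thus near $a$ the function $\re h$ is a real analytic defining function for $\Omega$.

\medskip

We turn to the approximation property. Let $\phi$ map a neighborhood of a compact convex set $K\subset\C^d$ holomorphically into $\Omega'$, and let $R>0$. We claim that $\phi$ is a uniform limit on $K$ of entire maps which send $P_R$ into $\Omega'$.

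After enlarging $K$ slightly and using the Oka--Weil theorem, we may assume that $(\phi,K)$ is one of our test pairs. Since $f_k\to f$ uniformly on $\phi(K)$, we have $f_k(\phi(K))\subset W$ for all large $k$. So there are arbitrarily large $k$ for which $(\phi_k,K_k)=(\phi,K)$ and $\psi_k$ is defined. For these $k$ we have $|\psi_k-\phi|<\epsilon_k$ on $K$ and $\psi_k(P_k)=Q_{k+1}\subset\Omega'$, as claimed.

Now suppose that $\phi$ takes values in $\Omega$, and choose $R$ with $K\subset P_R$. Applying the claim repeatedly, we find entire maps $\theta_0,\theta_1,\dots$ such that $\theta_0$ is close to $\phi$ on $K$, $\theta_j(P_{R+j})\subset\Omega'$, and $|\theta_{j+1}-\theta_j|<\eta_j$ on $P_{R+j}$. Here $\eta_0$ is as small as we please, $\eta_{j+1}\leq\eta_j/2$, and $2\eta_j$ is less than the distance from $\theta_j(P_{R+j})$ to $\C^n\setminus\Omega'$. The limit is a holomorphic map $\C^d\to\Omega'$ close to $\phi$ on $K$. Its image is connected and meets $\Omega$, so it lies in $\Omega$.

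Any two points $a,b\in\Omega$ are the endpoints of a polynomial path $[0,1]\to\Omega$. Such a path is holomorphic near the compact convex set $[0,1]\subset\C$. Hence there are entire curves in $\Omega$ which pass arbitrarily close to both $a$ and $b$. Along an entire curve the Kobayashi pseudodistance vanishes, and every plurisubharmonic function which is bounded above is constant. The two consequences stated in the introduction follow by continuity.

\medskip

Finally we prove that the polynomial hull $\widehat Q$ of a compact set $Q\subset\Omega$ is contained in $\Omega$. This means that $\Omega$ is pseudoconvex and Runge. We use Rossi's local maximum principle \cite{Ro}: if $O$ is a nonempty relatively open subset of $\widehat Q$ which does not meet $Q$, then its boundary $bO$ in $\widehat Q$ is nonempty, and $\sup_O|F|\leq\max_{bO}|F|$ for every entire function $F$.

By $(**)$ and compactness there is $\delta>0$ such that $\re(u-v)$ has no zeros on $\widehat Q\cap\{\re h\geq-\delta\}$ and is negative on $Q\cap\{\re h\geq-\delta\}$. The set
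$$O=\widehat Q\cap\{\re h>-\delta,\ \re(u-v)>0\}$$
is then open in $\widehat Q$ and disjoint from $Q$, and $\re h=-\delta$ on $bO$. Taking $F=e^h$ we see that $O$ is empty. Since $O$ contains $\widehat Q\cap f^{-1}(E)$, we get $\widehat Q\subset\Omega'$. Then $\widehat Q\setminus\Omega$ is open and closed in $\widehat Q$ and does not meet $Q$, so it is empty by the same principle.

Thus $\Omega$ is a pseudoconvex Runge domain, different from $\C^n$, with smooth real analytic boundary and with the stated approximation property.

\end{document}
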